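\documentclass[letterpaper]{article}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{example*}{Example}

\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\htt}{ht}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\tr}{tr}
\newcommand{\unm}{^{\mathrm{unm}}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fv}{\mathfrak v}
\newcommand{\case}[1]{\medskip\noindent\underline{Case #1}~}

\title{\bf The three cubics of projective dimension five}
\author{Claude}
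\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $J$ be an ideal generated by three cubic forms in a polynomial ring $R$. We determine exactly when the projective dimension of $R/J$ exceeds 4. The exceptions form one explicit family in five variables. They all have multiplicity 5, Betti numbers $1,3,8,10,5,1$ and, up to a change of coordinates, the same syzygy module. We also show that the bound 4 holds for three forms of arbitrary degrees generating a height two ideal whose unmixed part contains a quadric other than a square.
\end{abstract}

\section{Introduction}

In what follows $R=k[X_1,\ldots,X_n]$ is a polynomial ring in any number of variables over an algebraically closed field of any characteristic. Ideals and modules are graded. Our subject is a special case of the following problem.

\begin{question*}[Stillman]
How large can $\pd(R/J)$ be, if only the number and the degrees of the generators of $J$ are prescribed?
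\end{question*}

Ananyan and Hochster \cite{ah} proved that the answer is always finite, but its value is known in few cases. For three cubics, Engheta \cite[Theorem 16]{e1} proved that $\pd(R/J)\le4$ if the unmixed part of $J$ contains a quadric. In \cite{e2} he obtained the general bound 36 and built an example of projective dimension 5 from the projected Veronese surface. Mantero and McCullough \cite{mm} then established the sharp bound 5 by a long analysis of primary decompositions. They obtain the bound 4 in multiplicity at most 3, but only the bound 5 in a number of cases of multiplicity 4, 5 and 6.

We replace Engheta's sufficient condition by a necessary and sufficient one. To state it, let $v=(x,y,a,b,c)$ be a vector of independent linear forms. Its syzygy module $\Syz(v)\subset R^5$ contains
\[
u_1=(-a,-b,x,y,0),\qquad u_2=(-b,-c,0,x,y).
\]
Put $N=\Syz(v)/(Ru_1+Ru_2)$. For $s,s'\in\Syz(v)$, the matrix with rows $s,s',u_1,u_2$ annihilates $v$. Its vector of signed maximal minors therefore equals $[s,s']\,v$ for some $[s,s']\in R$. If $s$ and $s'$ have linear entries, then $[s,s']$ is a cubic in $x,y,a,b,c$.

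\begin{thm*}
Let $J\subset R$ be generated by three cubic forms. The following are equivalent.
\begin{itemize}
\item[(a)] $\pd(R/J)\ge5$.
\item[(b)] $J$ has height two, and its unmixed part $I$ has a resolution
\[
0\to R(-5)\to R(-4)^5\to R(-3)^5\to I\to0
\]
whose leftmost map is given by five independent linear forms.
\item[(c)] $J$ has height two, and $J=([s_2,s_3],[s_3,s_1],[s_1,s_2])$ for some $v$ as above and some linear syzygies $s_1,s_2,s_3$ of $v$.
\end{itemize}
In this case $R/J$ has multiplicity 5, the syzygy module of $J$ is isomorphic to $N$, and the minimal free resolution of $R/J$ is
\begin{equation}\label{res}
0\to R(-9)\to R(-8)^5\to R(-7)^{10}\to R(-6)^8\to R(-3)^3\to R.
\end{equation}
\end{thm*}

In particular, $\pd(R/J)\le4$ whenever the multiplicity is not 5, and whenever the cubics cannot be written in five linear forms. The proof does not use \cite{mm}, so it also gives a new proof of the bound 5. The resolution in (b) is the classical one of the quintic elliptic scroll, which is linked to the projected Veronese surface (see \cite{des}). What is new is that nothing else occurs.

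We also extend Engheta's theorem to generators of higher degree.

\begin{thm*}
Let $J$ be a height two ideal generated by three forms of arbitrary degrees, and suppose that its unmixed part contains a quadric $q$. If $q$ is not a square, or if the unmixed part contains a cubic prime to $q$, then $\pd(R/J)\le4$.
\end{thm*}

Squares are a true exception. For generators of degree at most $d$, the optimal bound is 4 for $d=2,3$ and 5 for $d=4,5$, and it tends to infinity with $d$. Theorem~\ref{thm:square} expresses it for every $d$ through Stillman's bounds for three forms of degree less than $d$. We do not evaluate it for $d\ge6$.

The paper is arranged as follows. Section~\ref{sec:quad} treats unmixed parts that contain a quadric. Section~\ref{sec:low} studies unmixed ideals of multiplicity at most 4 as modules over a Noether normalization. Section~\ref{sec:cubics} combines this with linkage to prove the classification.

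\subsection{Preliminaries}

{\it Notation.} The unmixed part $J\unm$ of an ideal $J$ is the intersection of its primary components of least height. Unless we say otherwise, \emph{unmixed} means unmixed of height two. For such an ideal $K$, let $e(K)$ be the multiplicity of $R/K$ and let $\omega_K=\Ext^2_R(R/K,R)$. As in \cite{s}, we call $K$ \emph{canonically Cohen-Macaulay} (CCM) if $\omega_K$ is Cohen-Macaulay, that is, if $\pd\omega_K=2$. A \emph{linear prime} is an ideal generated by two independent linear forms. A \emph{conic ideal} is a complete intersection of a linear form and a quadric.

We use the depth lemma and the following standard facts without comment.
\begin{itemize}
\item An unmixed ideal that contains a linear form is a complete intersection.
\item A height two prime of multiplicity 1 is linear, and one of multiplicity 2 is conic. One of multiplicity 3 contains a quadric and has a Cohen-Macaulay quotient \cite{eh}.
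\item A reflexive module over a polynomial ring is free in codimension two. It is free if it has rank one, and it is isomorphic to its dual if it has rank two \cite[\S1]{h}.
\end{itemize}

\begin{remark}[\it Noether normalization]\label{rmk:noether}
Let $P\subset R$ be a subring generated by $n-2$ independent linear forms, and write $M^*=\Hom_P(M,P)$. If an $R$-module $M$ is finite over $P$, then $\pd M=\pd_PM+2$, the regularity of $M$ is the same over both rings, and $\Ext_R^{i+2}(M,R)\cong\Ext^i_P(M,P)$ up to shift. If $K$ is unmixed and $R/K$ is finite over $P$, then $R/K$ is a torsion-free $P$-module of rank $e(K)$. Thus $K$ is CCM if and only if $(R/K)^*$ is free.
\end{remark}

\begin{remark}[\it The first Hilbert coefficient]\label{rmk:sigma}
Write the Hilbert series of a finite $P$-module $M$ as $H_M(t)/(1-t)^{n-2}$, and put $\sigma(M)=H_M'(1)$. We abbreviate $\sigma(R/K)$ to $\sigma(K)$; this number does not depend on $P$. The function $\sigma$ is additive, and $\sigma(M(-1))=\sigma(M)+\operatorname{rank}M$. If $M$ is torsion, then $-\sigma(M)$ is its multiplicity in dimension $n-3$. So $\sigma(M)\le0$, with equality when $M$ has codimension at least two over $P$. This has three consequences for a torsion-free module $M$.
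\begin{itemize}
\item If $M$ embeds in a module $M'$ of the same rank, then $\sigma(M')\le\sigma(M)$.
\item $\sigma(M^*)=-\sigma(M)$, as one sees by dualizing a free resolution.
\item If $M$ has rank one, then $M\cong\fa(-j)$, where $j=\sigma(M)$ and the ideal $\fa$ is either $P$ or of height at least two.
\end{itemize}
\end{remark}

\section{The unmixed part and quadrics}\label{sec:quad}

The following lemma is a variant of the argument for \cite[Theorem 7]{e1}.

\begin{lemma}\label{lem:koszul}
Let $J$ be a three-generated ideal of height two and let $I=J\unm$. Then
\[
\max\{4,\pd(R/J)\}=\pd\omega_I+2.
\]
In particular, $\pd(R/J)\le4$ if and only if $I$ is CCM.
\end{lemma}
\begin{proof}
The Koszul complex on the three generators has $H_2=H_3=0$ and $H_1\cong\Ext^2_R(R/J,R)\cong\omega_I$. So there is an exact sequence
\[
0\to R\to R^3\to\Syz(J)\to\omega_I\to0.
\]
If $\pd\omega_I=2$, it gives $\pd\Syz(J)\le2$. If $\pd\omega_I\ge3$, it gives $\pd\Syz(J)=\pd\omega_I$.
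\end{proof}

The reducible case of the next proof uses the residual sequence with respect to a hyperplane, as Hartshorne and Schlesinger \cite{hs} do for curves in a double plane.

\begin{prop}\label{prop:quad}
Let $K$ be an unmixed ideal containing a quadric $q$.
\begin{itemize}
\item[(a)] $\pd\omega_K=\max\{2,\pd(R/K)-1\}$.
\item[(b)] If $q$ is not a square, or if $K$ contains a cubic prime to $q$, then $\pd(R/K)\le3$.
\end{itemize}
\end{prop}
\begin{proof}
Put $T=R/(q)$ and $M=K/(q)$.

(a) Choose a subring $S$, generated by $n-1$ linear forms, over which $T$ is free of rank two. The associated primes of $T/M=R/K$ over $S$ have height one. So $M$ is reflexive of rank two over $S$, and $\Hom_S(M,S)\cong M$. Dualizing $M\subset T$ gives an exact sequence $0\to S^2\to M\to\omega_K\to0$. Hence $\pd_S\omega_K=\max\{1,\pd_SM\}$, whereas $\pd_S(R/K)=\pd_SM+1$. Adding one to pass from $S$ to $R$ gives (a).

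(b) We may assume that $K$ contains no linear form.

\case{1} $q$ is irreducible. In suitable coordinates $q=xy-q'$, where $q'\ne0$ is a quadric in the other variables. Then $T$ is a normal domain, and $M$ is a divisorial ideal of $T$. Since $T[1/x]$ is factorial, the minimal primes of $xT$ generate the class group.

If $q'$ is irreducible, then $M\cong T$. If $q'=z^2$, then $M\cong T$ or $M\cong(x,z)T$. If $q'=zw$ with $z,w$ independent, then $(x,z)T$ and $(x,w)T$ have opposite classes. After exchanging $z$ and $w$ if necessary, $M$ is isomorphic to $T$ or to a symbolic power of $(x,z)T$. By \cite[Lemma 10]{e1}, the ideal $(x,z)^j+(xy-zw)$ is $(x,z)$-primary and its quotient has projective dimension at most 3. This ideal is therefore the preimage in $R$ of the $j$th symbolic power. In all cases $\pd M\le2$, and so $\pd(R/K)\le3$.

\case{2} $q=xx'$ with linear forms $x,x'$. Write $R=S[x]$ and identify $S$ with $R/(x)$. The image of $K$ in $S$ is $D\fb$, where $D$ is a form and $\fb$ is either $S$ or of height at least two. The ideal $K:x$ is unmixed and contains $x'$, so it is a complete intersection $(x',Y)$. We have an exact sequence
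\begin{equation}\label{residual}
0\to R/(x',Y)\xrightarrow{\ x\ }R/K\to S/D\fb\to0.
\end{equation}
If $\fb=S$, then $\pd(R/K)=2$. So let $\fb\ne S$.

At a prime of $R$ of height at least four, the first two modules in \eqref{residual} have depth at least two and one, respectively. Hence no such prime is associated to $S/D\fb$, or to its submodule $S/\fb$. Thus $\fb$ is unmixed of height two in $S$. It suffices to find a linear form in $\fb$, for then $\pd_S(S/D\fb)=2$ and \eqref{residual} gives $\pd(R/K)\le3$.

For each $\beta\in\fb$ there is an element $D\beta+x\gamma\in K$. If $u\in K:x$, it follows that $uD$ multiplies both $x$ and $\fb$ into $K$. As $(x,\fb)$ has height three, $uD\in K$. So the image of $K:x$ in $S$ lies in $\fb$. If $q$ is not a square, the image of $x'$ is the linear form we want.

Now let $x'=x$, and take $Y\in S$. Then $Y\in\fb$. Multiplying $D\beta+x\gamma$ by $x$ shows that $Y$ divides $D\beta$ for all $\beta\in\fb$, so $Y$ divides $D$. A cubic of $K$ prime to $x$ has image $D\beta$ with $0\ne\beta\in\fb$, and $\deg Y+\deg\beta\le3$. Hence $Y$ or $\beta$ is linear.
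\end{proof}

Lemma~\ref{lem:koszul} and Proposition~\ref{prop:quad} together give the following.

\begin{thm}\label{thm:quad}
Let $J$ be a three-generated ideal of height two whose unmixed part $I$ contains a quadric $q$. If $q$ is not a square, or if $I$ contains a cubic prime to $q$, then $\pd(R/J)\le4$.
\end{thm}

To describe what happens for squares, let $p(d)$ be the largest value of $\pd(R/J)$ over all height two ideals $J$ that are generated by three forms of degree at most $d$ and have a quadric in their unmixed part. Let $p(i,j,l)$ be the largest value of $\pd_S S/(Y,\beta,\gamma)$ over all polynomial rings $S$ and all forms $Y,\beta,\gamma$ of degrees $i,j,l$ with $Y,\beta$ coprime. Then $p(i,j,l)\ge3$. It is nondecreasing in each argument: multiply a generator by a new variable, and localize at that variable.

\begin{thm}\label{thm:square}
For $d\ge2$ one has
\[
p(d)=1+\max_{1\le i\le d/2}p(i,d-i,d-1).
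\]
In particular, $p(2)=p(3)=4$, $p(4)=p(5)=5$, and $p(d)$ is unbounded.
\end{thm}
\begin{proof}
Let $J$ be as in the definition of $p(d)$, with $\pd(R/J)\ge5$. Then $K=J\unm$ contains a square $x^2$, and $\pd(R/K)=\pd(R/J)-1$ by Lemma~\ref{lem:koszul} and Proposition~\ref{prop:quad}(a). With the notation of Case~2 above, \eqref{residual} gives $\pd_S(S/\fb)=\pd(R/J)-2\ge3$.

The images of $J$ and $K$ in $S$ agree at primes of height one, so both have greatest common divisor $D$. A general form $f\in J_d$ therefore satisfies $f\equiv D\beta+x\gamma$ modulo $x^2$, with $\beta,\gamma\in S$ and $\beta$ prime to $Y$. Here $\deg Y+\deg\beta\le d$ and $\deg\gamma=d-1$.

We claim that $\fb=(Y,\beta):\gamma$. For $\beta',\gamma'\in S$ put $f'=D\beta'+x\gamma'$. Then
\[
\beta'f-\beta f'\equiv x(\beta'\gamma-\beta\gamma')\pmod{x^2}.
\]
If $\beta'\in\fb$, choose $\gamma'$ with $f'\in K$. We get $\beta'\gamma-\beta\gamma'\in(Y)$. Conversely, if $\beta'\gamma-\beta\gamma'\in(Y)$ for some $\gamma'$, then $\beta f'\in K$. Also $xf'$ and $Yf'$ lie in $K$, because $x^2$, $xY$, $xD$ and $YD$ do. Since $(x,Y,\beta)$ has height three, $f'\in K$, and so $\beta'\in\fb$. This proves the claim.

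The sequence $0\to S/\fb\to S/(Y,\beta)\to S/(Y,\beta,\gamma)\to0$ now gives
\[
\pd_SS/(Y,\beta,\gamma)=\pd(R/J)-1.
\]
By monotonicity, and the symmetry between $Y$ and $\beta$, this proves ``$\le$''.

For ``$\ge$'', take $Y,\beta,\gamma\in S$ of degrees $i,d-i,d-1$, with $Y,\beta$ coprime and $i\le d/2$. Put $J=(x^2,Y^2,Y\beta+x\gamma)\subset R=S[x]$. An element $rxY$ with $r\in S$ lies in $J$ exactly when it can be written, modulo $x^2$, as
\[
(r_0+xr_1)(Y\beta+x\gamma)+(r_2+xr_3)Y^2\qquad(r_0,\ldots,r_3\in S).
\]
The term free of $x$ vanishes exactly when $r_0=Yu$ and $r_2=-\beta u$ for some $u\in S$. Then $r=u\gamma+r_1\beta+r_3Y$. Thus $J:xY=(x,Y,\beta,\gamma)$.

The torsion $S$-module $R/(J+(xY))$ has two generators and three relations. Its second syzygy is reflexive of rank one, hence free. So $\pd R/(J+(xY))\le3\le\pd R/(J:xY)$, and therefore
\[
\pd(R/J)=\pd R/(J:xY)=1+\pd_SS/(Y,\beta,\gamma).
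\]

Finally, $p(1,j,l)=3$. For $j=2,3$, Theorem~\ref{thm:quad} gives $p(2,j,j+1)\le4$. Equality holds for $(y^2,z^j,a^jy+b^jz)\subset k[y,z,a,b]$, since $yz^{j-1}$ is nonzero modulo this ideal and is killed by $y,z,a^j,b^j$. McCullough's examples \cite{mc} give $p(i,i,i)\ge i+2$, so $p(2i)\ge i+3$.
\end{proof}

\section{Unmixed ideals of multiplicity at most four}\label{sec:low}

We start with two ways of recognizing CCM ideals.

\begin{lemma}\label{lem:ccm}
Let $K,K'$ be unmixed ideals.
\begin{itemize}
\item[(a)] If $K\subset K'$, $R/K'$ is Cohen-Macaulay and $e(K)=e(K')+1$, then $K$ is CCM. In particular, $K$ is CCM if $e(K)\le2$.
\item[(b)] If $\htt(K+K')\ge4$, then $\omega_{K\cap K'}\cong\omega_K\oplus\omega_{K'}$ and $\sigma(K\cap K')=\sigma(K)+\sigma(K')$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Over a Noether normalization of $R/K$, the module $R/K'$ is free. So $R/K\cong R/K'\oplus K'/K$. The second summand has rank one, so its dual is free. An unmixed ideal of multiplicity 2 is either conic or contained in a linear prime, which gives the last assertion.

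(b) The cokernel of $R/(K\cap K')\to R/K\oplus R/K'$ has dimension at most $n-4$.
\end{proof}

\begin{lemma}\label{lem:sigma}
\begin{itemize}
\item[(a)] Let $Q$ be primary to a linear prime $\fp$, with $\lambda=e(Q)\ge2$ and $Q\not\subset\fp^2$. Then $Q_2=(Q+\fp^2)\unm$ has multiplicity 2, and $\sigma(Q)\le\binom\lambda2\sigma(Q_2)$. If $Q_2$ contains no linear form, then $\sigma(Q_2)\le0$.
\item[(b)] Let $K$ be an unmixed ideal that lies in no conic ideal and has no associated prime of multiplicity $\ge3$. Then its associated primes are linear, the sum of any two of them has height four, and $\sigma(K)\le0$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Write $\fp=(x,y)$ and $R=P[x,y]$. The maximal ideal of $(R/Q)_\fp$ is principal. So $Q_i=(Q+\fp^i)\unm$ has multiplicity $i$ for $1\le i\le\lambda$, and $G_i=Q_i/Q_{i+1}$ is a torsion-free $P$-module of rank one for $1\le i<\lambda$.

Write $G_1\cong\fa(-j)$ as in Remark~\ref{rmk:sigma}, so that $j=\sigma(Q_2)$. Multiplication gives a nonzero map $G_1^{\otimes i}\to G_i$, and hence an embedding $\fa^i(-ij)\to G_i$. Thus $\sigma(G_i)\le ij$, and summing over $i$ gives the inequality. If $Q_2$ contains no linear form, then $x$ and $y$ give linearly independent elements of $\fa_{1-j}$. This forces $j\le0$.

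(b) Each of the following is conic: a prime of multiplicity 2; an intersection of two linear primes whose sum has height three; an unmixed ideal of multiplicity 2 containing a linear form. Moreover, the square of a linear prime lies in a conic ideal. This proves the assertions on associated primes, and shows that (a) applies to every primary component $Q$ that is not prime. So $\sigma(Q)\le0$ for every component, and we conclude by Lemma~\ref{lem:ccm}(b).
\end{proof}

By Lemma~\ref{lem:koszul}, the next statement is equivalent to a result of \cite[Section 3]{mm}. We include a short proof.

\begin{prop}\label{prop:three}
Let $J$ be a height two ideal generated by three cubics, and let $I=J\unm$. If $e(I)\le3$, then $I$ is CCM.
\end{prop}
\begin{proof}
Suppose not. By Lemma~\ref{lem:ccm}(a), $e(I)=3$ and $I$ lies in no conic ideal. Also $I$ is not prime. By Lemmas \ref{lem:sigma}(b) and \ref{lem:ccm}, $I$ is primary to a linear prime $\fp=(x,y)$. Since $I\not\subset\fp^2$, some cubic $f\in J$ is not in $\fp^2$. Comparing lengths at $\fp$ gives $I=(\fp^3+(f))\unm$. Write $R=P[x,y]$ and
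\[
f\equiv c(ax+by)+\alpha x^2+\beta xy+\gamma y^2\pmod{\fp^3},
\]
with coefficients in $P$, $c\ne0$, and $a,b$ coprime. The forms $a,b$ are not constants, since otherwise $I$ lies in the conic ideal $\fp^2+(ax+by)$. Hence $\deg c\le1$.

An element of $(R/I)^*$ is a $P$-linear functional $\phi$ on $R/\fp^3$ that kills $f$, $xf$ and $yf$. The last two conditions say that
\[
(\phi(x^2),\phi(xy),\phi(y^2))=t\,(b^2,-ab,a^2)
\]
for some $t\in P$. The first then reads $c(a\phi(x)+b\phi(y))+t\rho=0$, where $\rho=\alpha b^2-\beta ab+\gamma a^2$. Put $\rho'=\rho/\gcd(c,\rho)$. Since $t$ must be divisible by $c/\gcd(c,\rho)$, we obtain
\[
(R/I)^*\cong P\oplus\Syz(a,b,\rho').
\]

We claim that $\rho'\in(a,b)$. This is clear if $\gcd(c,\rho)=1$. Otherwise $c$ is linear, $a,b$ are independent linear forms, and $c\rho'\in(a,b)^2$, which again gives the claim. So $\Syz(a,b,\rho')$ is free, and $I$ is CCM, a contradiction.
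\end{proof}

The following proposition is the main step. It will be applied both to the unmixed part and to its link.

\begin{prop}\label{prop:four}
Let $R=P[y,z]$, and let $f,g$ be cubics such that $R/(f,g)$ is finite over $P$. Let $K\supset(f,g)$ be an unmixed ideal containing no quadric, with $e(K)=4$ and $j=\sigma(K)-2\ge0$. Put $A=(R/K)^{**}$ and $F=P\oplus Py\oplus Pz$. Then $F$ embeds in $R/K$, and
\[
A=F\oplus P\tau,\qquad R/K=F\oplus\fc\tau,
\]
where $\tau$ has degree $j$ and $\fc\subset P$ is generated by three linearly independent forms of degree $2-j$. In particular, $j\le1$ and $K$ is CCM.
\end{prop}
\begin{proof}
The module $A$ is the intersection of the localizations of $R/K$ at the height one primes of $P$. So it is an $R$-algebra containing $R/K$.

Let $\fq\subset P$ be a prime of height at most one, with residue field $\kappa$. Then $(R/K)\otimes_P\kappa$ is a four-dimensional quotient of $\kappa[y,z]/(f,g)$. The terms of $f$ and $g$ of degree three in $y,z$ are coprime binary cubics over $k$. Hence, on any line in the $(y,z)$-plane over $\kappa$, one of $f,g$ restricts to a polynomial of degree exactly three. A scheme of length four on which $f$ and $g$ vanish thus lies on no line. In other words, $1,y,z$ are independent in $(R/K)\otimes_P\kappa$. Consequently $F$ embeds in $R/K$, and $(A/F)_\fq$ is free of rank one.

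Since $A$ is reflexive and $F$ is free, $A/F$ has depth at least one at primes of height two, and depth at least two at primes of greater height. Therefore $A/F\cong\fa(-j)$, where $\fa=P$ or $\fa$ is unmixed of height two in $P$. Let $w\colon A\to\fa$ be the resulting surjection with kernel $F$, and put
\[
a_1=w(y^2),\qquad a_2=w(yz),\qquad a_3=w(z^2).
\]
These forms have degree $2-j\le2$. They are linearly independent, because a linear relation among them would put a nonzero quadratic form in $y,z$ into $F$ and so give a quadric in $K$.

Suppose that $\fa\ne P$. Since $A$ is free at a minimal prime of $\fa$, it is free at some maximal ideal $\fn\supset\fa$ of $P$, not necessarily homogeneous. As $\fa_\fn$ is not free, the map $F/\fn F\to A/\fn A$ is not injective. So $\fn A$ contains an element $\theta=c_0+c_1y+c_2z$ with $c_i\in k$ not all zero. Since $1\notin\fn A$, we have $(c_1,c_2)\ne(0,0)$. Now $\theta^2\in\fn^2A$, and hence
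\[
c_1^2a_1+2c_1c_2a_2+c_2^2a_3=w(\theta^2)\in\fn^2\fa\subset\fn^3.
\]
The left side is a nonzero polynomial of degree at most two. It cannot vanish to order three at a point. Thus $\fa=P$, and $A=F\oplus P\tau$ with $w(\tau)=1$.

Let $\fc=(a_1,a_2,a_3)$. Then $F\oplus\fc\tau=F+\fc A$ contains $1$ and is stable under multiplication by $y$ and $z$, so it contains $R/K$. Conversely, $R/K$ contains $F$ and $y^2,yz,z^2$, so it contains each $a_i\tau$.
\end{proof}

\section{Three cubics of projective dimension five}\label{sec:cubics}

Let $J=(f,g,h)$ be generated by cubics, and assume that $\pd(R/J)\ge5$. Then $J$ does not have height three. It does not have height one either: after removing the common factor we would have generators of degree at most two, and the projective dimension would be at most 4 by Theorem~\ref{thm:quad}. So $J$ has height two, and we may take $f,g$ coprime.

Choose $R=P[y,z]$ so that $B=R/(f,g)$ is finite over $P$. Put
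\[
I=J\unm,\qquad L=(f,g):h,\qquad e=e(I).
\]
By \cite{ps}, the ideals $I$ and $L$ are linked by $(f,g)$, and $e(L)=9-e\ge1$. We have an exact sequence
\begin{equation}\label{link1}
0\to(R/L)(-3)\xrightarrow{\ h\ }B\to R/J\to0.
\end{equation}
By Lemma~\ref{lem:koszul}, $I$ is not CCM. Any quadric is prime to a general linear combination of $f$ and $g$. So Proposition~\ref{prop:quad} and \eqref{link1} show that \emph{neither $I$ nor $L$ contains a quadric.}

The ring $B$ is Gorenstein and free over $P$, with $H_B=(1+t+t^2)^2$. Thus $\sigma(B)=18$, and $B^*$ is a free $B$-module generated by a functional $\tr$ of degree $-4$. The pairing $(u,u')\mapsto\tr(huu')$ on $R/L$ is nondegenerate, so it embeds $R/L$ in $(R/L)^*(-1)$. By Remark~\ref{rmk:sigma},
\begin{equation}\label{ineq}
2\sigma(L)\ge9-e.
\end{equation}
Moreover, $I/(f,g)\cong\Hom_B(R/L,B)\cong(R/L)^*(-4)$. This gives
\begin{equation}\label{link2}
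0\to(R/L)^*(-4)\to B\to R/I\to0,\qquad\sigma(L)=\sigma(I)+18-4e.
\end{equation}

\begin{prop}\label{prop:five}
In this situation $e=5$ and $\sigma(L)=3$.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:three}, $e\ge4$.

\case{1} $e\ge6$. Then $e(L)\le3$. If $L$ were contained in a conic ideal $(x,q)$, then $L:x$ would be the unit ideal or have multiplicity one, and $L$ would contain a quadric. A prime of multiplicity 3 also contains a quadric. So Lemma~\ref{lem:sigma}(b) gives $\sigma(L)\le0$, contrary to \eqref{ineq}.

\case{2} $e=4$. By \eqref{ineq} and \eqref{link2}, $\sigma(I)\ge1$. As $I$ is not CCM, Proposition~\ref{prop:four} gives $\sigma(I)=1$. By Lemma~\ref{lem:ccm}(a),
\begin{equation}\label{nocm}
\text{$I$ lies in no unmixed $K'$ with $e(K')=3$ and $R/K'$ Cohen-Macaulay.}
\end{equation}
If $I$ were prime, a general curve section $C$ of $V(I)$ would be integral by Bertini's theorem. Then $4-\sigma(I)=\chi(\mathcal O_C)\le1$, which is false. So $I$ has no associated prime of multiplicity $\ge3$. By Lemma~\ref{lem:sigma}(b), $I$ lies in a conic ideal $(x,q)$.

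Put $K=I:x$. It contains no linear form, so $e(K)\ge2$. The exact sequence
\[
0\to(R/K)(-1)\to R/I\to R/(I+(x))\to0
\]
then shows that $K$ and $I+(x)$ both have multiplicity 2. Hence $q$ is the greatest common divisor of the image of $I$ in $R/(x)$, and so also of the images of $f,g,h$. Dividing these three cubics by $q$ leaves linear forms with no common factor. Therefore the cyclic module $(x,q)/(I+(x))$ is killed by three independent linear forms, and its $\sigma$ is at least $-1$. Since $\sigma((x,q))=1$, we get $\sigma(I+(x))\ge0$. The exact sequence now gives $1=\sigma(I)\ge\sigma(K)+2$, that is,
\[
\sigma(K)\le-1.
\]

An intersection of two linear primes has $\sigma\ge0$, and a conic ideal has $\sigma=1$. So $K$ is primary to a linear prime $\fp$. Let $Q\subset K$ be the $\fp$-primary component of $I$. By \eqref{nocm}, $Q\not\subset\fp^2$. Comparing multiplicities gives $(Q+\fp^2)\unm=K$.

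Suppose first that $x\in\fp$. Since $x\notin K$, it generates the maximal ideal of $(R/Q)_\fp$. So $e(Q)=e(K)+1=3$, and $I=Q\cap\fp'$ for a linear prime $\fp'\ne\fp$. The module $Q/I$ is isomorphic to the image of $Q$ in the polynomial ring $R/\fp'$. This image contains the cube of a nonzero linear form, so $\sigma(Q/I)\le3$. By Lemma~\ref{lem:sigma}(a), $\sigma(I)\le3\sigma(K)+3\le0$, a contradiction.

Suppose next that $x\notin\fp$. Then $I=K\cap(x,q)$, since both sides are unmixed of multiplicity 4. If $\fp+(x,q)$ has height four, then $I$ is CCM by Lemma~\ref{lem:ccm}, which is false. Otherwise $\fp+(x,q)=\fp+(x)$ is a complete intersection of height three. The Mayer-Vietoris sequence then shows that $R/(\fp\cap(x,q))$ is Cohen-Macaulay of multiplicity 3, contrary to \eqref{nocm}.

\case{3} $e=5$. By \eqref{ineq}, $\sigma(L)\ge2$. So Proposition~\ref{prop:four} applies to $L$, and we only need to exclude $j=0$.

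If $j=0$, then $\tau$ has degree zero and $A_1=R_1\oplus P_1\tau$. After subtracting elements of $P_1$ from $y$ and $z$, we have $y\tau=y'$ and $z\tau=z'$ with $y',z'\in R_1$. The form $yz'-zy'$ lies in $L$, so it is zero in $R$. Hence $y'=\mu y$ and $z'=\mu z$ for some $\mu\in k$.

The nonzero element $\tau'=\tau-\mu$ is killed by $y$ and $z$, so $R\tau'=P\tau'$. The functional $u\mapsto\tr(hu)$ extends from $R/L$ to $A$ and has degree $-1$. It therefore kills $\tau'$, and hence all of $R\tau'$. But some nonzero multiple of $\tau'$ lies in $R/L$. This contradicts the nondegeneracy of the pairing.
\end{proof}

Two lemmas will identify the syzygy module. The first concerns the module $N$ of the introduction. Note that $[s,s']$ depends only on the classes of $s,s'$ in $N$.

\begin{lemma}\label{lem:N}
The module $N$ is reflexive of rank two, and $\pd N=3$. At every prime of height at most two, $[\,,]$ is a perfect alternating form on $N$.
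\end{lemma}
\begin{proof}
The $2\times2$ minors of the matrix with rows $u_1,u_2$ include $x^2$, $y^2$ and $ac-b^2$, which generate an ideal of height three. So at a prime of height at most two, $u_1,u_2$ extend to a basis $s,s',u_1,u_2$ of $\Syz(v)$. There $\Syz(v)$ is a direct summand of $R^5$, so $[s,s']$ is a unit, and $s,s'$ is a basis of $N$. The sequence $0\to R^2\to\Syz(v)\to N\to0$ shows that $N$ has depth at least two at all other primes, and that $\pd N=\pd\Syz(v)=3$.
\end{proof}

The second is a case of Kronecker's normal form for pencils.

\begin{lemma}\label{lem:pencil}
Let $V$ be a vector space of dimension five. Let $W\subset\bigwedge^2V$ be a subspace of dimension two containing no nonzero decomposable element. Then $W$ is spanned by $x\wedge a+y\wedge b$ and $x\wedge b+y\wedge c$ for some basis $x,y,a,b,c$ of $V$.
\end{lemma}
\begin{proof}
Let $\eta_1,\eta_2$ be a basis of $W$. Each $\eta_i$ has rank four, and so lies in $\bigwedge^2V_i$ for a subspace $V_i$ of dimension four. If $V_1=V_2$, the Pfaffian would have a nontrivial zero on $W$. So $V_0=V_1\cap V_2$ has dimension three. Choose $a\in V_1\setminus V_0$ and $c\in V_2\setminus V_0$, and write
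\[
\eta_1=x\wedge a+\alpha_1,\qquad\eta_2=y\wedge c+\alpha_2,
\]
with $0\ne x,y\in V_0$ and $\alpha_i\in\bigwedge^2V_0$.

Some nontrivial combination of $\alpha_1,\alpha_2$ lies in $x\wedge V_0$. If $x,y$ were proportional, the same combination of $\eta_1,\eta_2$ would be decomposable. So $V_0$ has a basis $x,y,b$. By adding elements of $V_0$ to $a$ and $c$, we make $\alpha_1$ a multiple of $y\wedge b$ and $\alpha_2$ a multiple of $x\wedge b$. Both multiples are nonzero. It remains to rescale $\eta_1,\eta_2,a,c$.
\end{proof}

We can now prove the classification.

\begin{thm}\label{thm:main}
For an ideal $J$ generated by three cubic forms, conditions (a), (b), (c) of the first theorem of the introduction are equivalent. When they hold, $R/J$ has multiplicity 5 and resolution \eqref{res}, and $\Syz(J)\cong N$.
\end{thm}
\begin{proof}
Assume (a), and keep the notation of this section. By Propositions \ref{prop:five} and \ref{prop:four}, we have $e=5$ and
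\[
R/L=F\oplus\fc\tau\ \subset\ A=F\oplus P\tau.
\]
Here $\tau$ has degree one and $\fc$ is generated by three independent linear forms. Modulo $F$, the variables $y$ and $z$ act on $\tau$ as elements of $P_1$. Hence
\begin{equation}\label{quot}
A/(R/L)\cong(R/\fv)(-1),
\end{equation}
where $\fv$ is generated by a five-dimensional space $V$ of linear forms.

\medskip\noindent{\it The resolution of $R/J$.}
As a $P$-module, $R/L\cong P\oplus P(-1)^2\oplus\fc(-1)$. So it has regularity two, and $H_{R/L}=1+2t+3t^2-3t^3+t^4$. As $L$ contains no quadric, it has a linear resolution over $R$. Its Betti numbers are given by
\[
(1-t)^2H_{R/L}=1-7t^3+10t^4-5t^5+t^6.
\]
The mapping cone of \eqref{link1} is then \eqref{res}, which is minimal for degree reasons.

\medskip\noindent{\it (a) implies (b).}
In \eqref{link2} we have $(R/L)^*(-4)\cong P(-3)^3\oplus P(-4)$. Thus $\pd_P(R/I)\le1$ and $H_{R/I}=1+2t+3t^2-t^3$. Dualizing \eqref{link2} and using \eqref{quot} gives
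\[
\Ext^1_P(R/I,P)\cong(A/(R/L))(4)\cong(R/\fv)(3),
\]
which is cyclic over $P$. So the minimal $P$-resolution of $R/I$ ends in $P(-3)$, and by the Hilbert series it begins with $P\oplus P(-1)^2\oplus P(-2)^3$. Hence $R/I$ has regularity two. As $I$ contains no quadric, it has a linear resolution, with Betti numbers given by
\[
(1-t)^2H_{R/I}=1-5t^3+5t^4-t^5.
\]
The entries of the last map generate $\fv$, because $\Ext^3_R(R/I,R)\cong R/\fv$ up to shift.

\medskip\noindent{\it (a) implies (c).}
Both $A$ and $B$ have projective dimension two over $R$. So \eqref{link1} and \eqref{quot} give $\Ext^i_R(R/J,R)\cong\Ext^i_R(R/\fv,R)$ for $i\ge4$, up to shift. In the dual of \eqref{res}, the part $R^{10}\to R^5\to R$ is therefore exact with cokernel $R/\fv$. It can be identified with the beginning of the Koszul complex $(R\otimes\bigwedge V,\partial)$. The preceding map $R^8\to R\otimes\bigwedge^2V$ is linear and its image consists of cycles. So it factors through a constant map $R^8\to R\otimes\bigwedge^3V$.

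Dualize again, and use the self-duality of the Koszul complex. We find that $Z=\Syz(J)$ is the cokernel of a composite
\[
\textstyle R\otimes\bigwedge^3V\xrightarrow{\ \partial\ }R\otimes\bigwedge^2V\longrightarrow R^8
\]
whose second map is constant. This constant map is surjective. Otherwise the reflexive rank two module $Z$ would have a free summand, and so would be free. Its kernel is thus spanned by a two-dimensional subspace $W\subset\bigwedge^2V$, and
\[
Z\cong\Syz(\fv)/R\,\partial W.
\]

Suppose that $W$ contains a nonzero decomposable element $\ell\wedge\ell'$. At the prime $(\ell,\ell')$, the module $\Syz(\fv)$ is a rank four summand of $R^5$, and $\partial(\ell\wedge\ell')$ vanishes modulo the maximal ideal. So $Z$ needs at least three generators there. This is impossible, since $Z$ is free of rank two in codimension two. Lemma~\ref{lem:pencil} now provides a basis $v$ of $V$ for which $\partial W$ is spanned by $u_1,u_2$. Thus $Z\cong N$, and the elements of $Z$ of degree six correspond to the classes of linear syzygies of $v$.

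For $s,s'\in Z\subset R^3$, write the cross product as $s\times s'=\langle s,s'\rangle(f,g,h)$. This defines an alternating form on $Z$ which is perfect in codimension one. By Lemma~\ref{lem:N}, its ratio with $[\,,]$ is a unit at every height one prime, and so is a nonzero constant. The Koszul syzygies
\[
s_1=(0,h,-g),\qquad s_2=(-h,0,f),\qquad s_3=(g,-f,0)
\]
have degree six and satisfy $\langle s_2,s_3\rangle=f$, $\langle s_3,s_1\rangle=g$ and $\langle s_1,s_2\rangle=h$. This proves (c).

\medskip\noindent{\it (b) implies (a).}
Let $v$ be the vector of the five linear forms. Dualizing the resolution gives an exact sequence $0\to R\to R^5\to\Syz(v)\to\omega_I\to0$. Hence $\pd\omega_I=3$, and $\pd(R/J)=5$ by Lemma~\ref{lem:koszul}.

\medskip\noindent{\it (c) implies (a).}
Every alternating form on a module of rank two satisfies
\[
[s,s_1][s_2,s_3]+[s,s_2][s_3,s_1]+[s,s_3][s_1,s_2]=0.
\]
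So $s\mapsto([s,s_1],[s,s_2],[s,s_3])$ defines a map $N\to\Syz(J)$. At a prime of height one, some generator of $J$ is a unit, say $[s_1,s_2]$. There $s_1,s_2$ is a basis of $N$, and $\Syz(J)$ projects isomorphically onto its first two coordinates. So the map is an isomorphism in codimension one. Both modules are reflexive, so it is an isomorphism, and $\pd(R/J)=\pd N+2=5$.
\end{proof}

We close by locating the simplest known example in the family.

\begin{example*}
Take
\[
s_1=(-y,x,0,0,0),\qquad s_2=(-c,0,0,0,x),\qquad s_3=(0,-a,y,0,0).
\]
Deleting the first column and dividing the determinant by $x$, we get
\[
[s_1,s_2]=x^3,\qquad[s_1,s_3]=y^3,\qquad[s_2,s_3]=ax^2-bxy+cy^2.
\]
Up to the sign of $b$, this is the example of \cite{mc,mm}. So the height condition in (c) holds for general $s_1,s_2,s_3$. By Theorem~\ref{thm:main}, the three cubics of projective dimension five form a single irreducible family, and each of them has the syzygy module of this example in suitable coordinates.
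\end{example*}

\end{document}
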